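\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\SE}{{\mathcal{E}}}
\newcommand{\SF}{{\mathcal{F}}}
\newcommand{\SP}{{\mathcal{P}}}
\newcommand{\SW}{{\mathcal{W}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\NS}{{\mathbb{S}}}
\newcommand{\NP}{{\mathbb{P}}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Engel structures with closed characteristics are prolongations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58A30. Secondary: 57R30, 37C27, 53C50.}
\keywords{Engel structure, Cartan prolongation, periodic orbit conjecture, Gray stability, null geodesic}

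\begin{abstract}
Epstein and Vogt showed that a closed $4$--manifold can be foliated by circles of unbounded length. We prove that this never happens for the characteristic foliation of an Engel structure. It follows that an Engel structure on a closed manifold is a Cartan prolongation of a contact orbifold if and only if all its characteristics are closed.

We then show that these structures satisfy Gray stability, so that their homotopies preserve the underlying contact structure. We also deduce that if all the null geodesics of a closed lorentzian $3$--manifold are closed, then their lengths are bounded.
\end{abstract}

\maketitle

\section{Introduction. Which Engel structures are prolongations?}

An \textsl{Engel structure} is a plane field $\SD$ on a $4$--manifold whose Lie brackets span a hyperplane field after one step and the tangent bundle after two. It contains a canonical line field $\SW$, whose leaves are the \textsl{characteristics}. The oldest examples are the \textsl{Cartan prolongations}. They live on circle bundles over contact $3$--manifolds, and their characteristics are the fibres.

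Up to homotopy, Engel structures are very flexible. They exist on all parallelisable $4$--manifolds \cite{Vo}, in every formal class \cite{CPPP}, and both the loose \cite{CPP} and the overtwisted ones \cite{PV} are classified by their formal data. In \cite{dP}, del Pino showed that a homotopy of Engel structures can change the turning number of a prolongation, and can even take the prolongation of a tight contact structure to that of an overtwisted one. Contact topology does survive in the study of prolongations carried out in \cite{Mo,KS,dP}, but there a fibration by characteristics is given from the start.

This article shows that the fibration comes for free. Call an Engel structure \textsl{periodic} if each of its characteristics is closed. In Section \ref{sec:main} we prove that every periodic Engel structure on a closed manifold is a Cartan prolongation of a contact orbifold (Theorem \ref{thm:main}).

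The difficulty is to bound the lengths of the characteristics. For general foliations by circles this was the \textsl{periodic orbit conjecture}. Epstein proved it in dimension $3$ \cite{Ep1}, and it was disproved by Sullivan in dimension $5$ \cite{Su} and by Epstein and Vogt in dimension $4$ \cite{EV}. It does hold if the circles are geodesics of a riemannian metric \cite{Wa}, or if a closed $1$--form is positive on them \cite{EMS}. An Engel structure provides neither the metric nor the form. What it provides is a line that rotates along the characteristics. We combine this rotation with the moving leaf of Edwards, Millett and Sullivan \cite{EMS} to show that any degeneration would have to occur along a circle bundle over a torus. There it is excluded by the second Lie bracket.

In Section \ref{sec:homotopy} we study families. Gray stability fails for Engel structures, even near a prolongation \cite{Mo}. Theorem \ref{thm:gray} says that it holds among the periodic ones. Hence the homotopies of \cite{dP} mentioned above are forced to open up some characteristic. We also obtain an analogue of Wadsley's theorem \cite{Wa} for light rays in dimension $3$. We make no claim about the $h$--principle for unrestricted Engel homotopies, which was the question motivating \cite{dP}.

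\section{Preliminaries} \label{sec:preliminaries}

Manifolds, distributions and homotopies are smooth. Throughout, $M$ is a closed connected $4$--manifold. Lengths are measured with an auxiliary riemannian metric.

\subsection{Definitions}

\begin{definition}
A plane field $\SD \subset TM$ is an \emph{Engel structure} if $\SE=[\SD,\SD]$ has rank $3$ and $[\SE,\SE]=TM$. Its \emph{characteristic line field} is the unique line field $\SW \subset \SE$ with $[\SW,\SE] \subset \SE$. The structure is \emph{periodic} if every leaf of $\SW$ is a circle.
\end{definition}

One always has $\SW \subset \SD$. After passing to a finite cover we can choose vector fields $W$ and $X$ with $\SW=\langle W \rangle$ and $\SD=\langle W,X \rangle$. We then say that $\SD$ is \textsl{framed}, and we set
\[ Y=[W,X], \qquad Z=[X,Y]. \]
The fields $W,X,Y$ span $\SE$, and $W,X,Y,Z$ span $TM$. Passing to a finite cover affects neither periodicity nor the boundedness of the lengths of the characteristics.

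\subsection{Prolongations}

\begin{example}
Let $(N,\xi)$ be a closed contact $3$--orbifold and let $\pi: \NP\xi \to N$ be the orbifold of lines in $\xi$. The formula $\SD_{(p,L)}=d\pi^{-1}(L)$ defines an Engel structure on $\NP\xi$, whose characteristics are the fibres of $\pi$. Suppose that $M \to \NP\xi$ is a finite orbifold covering and that the composition $M \to N$ has connected fibres. We call the pullback of $\SD$ to $M$ a \textsl{Cartan prolongation} of $(N,\xi)$. It is periodic, and $(N,\xi)$ is recovered from it as the leaf space of $\SW$ with the plane field $\SE/\SW$.

If $N$ is a manifold and everything is oriented, the covering has even degree $2k$, and $k$ is the \textsl{turning number} of \cite{dP}.
\end{example}

\begin{example} \label{ex:Lorentz}
Let $(N,g)$ be a lorentzian $3$--manifold. The same formula defines an Engel structure on the circle bundle of null lines in $TN$, the \textsl{Lorentz prolongation}. Here $\SE_{(p,L)}=d\pi^{-1}(L^\perp)$, and the characteristics are the tangent lifts of the unparametrised null geodesics; see \cite{Mi}.
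\end{example}

\subsection{The turning angle} \label{ssec:angle}

The following description of the linearised characteristic flow is standard; compare \cite{Mo,Mi}. Let $\SD$ be framed and let $\varphi_t$ be the flow of $W$. It preserves $\SE$, so it acts on $\SE/\SW$. Write $[W,Y] \equiv fX+gY$ modulo $\SW$. A section $aX+bY$ of $\SE/\SW$ along an orbit is invariant exactly when
\[ \dot a=-fb, \qquad \dot b=-a-gb. \]
Putting $(a,b)=\rho(\cos\vartheta,-\sin\vartheta)$ gives
\begin{equation} \label{eq:angle}
\dot\vartheta=\cos^2\vartheta-g\cos\vartheta\sin\vartheta-f\sin^2\vartheta.
\end{equation}
In particular $\dot\vartheta=1$ whenever $\vartheta \in \pi\Z$. Therefore \emph{a solution that has passed a multiple of $\pi$ never returns to it}.

Let $\Theta(z,t)$ be the solution of Equation (\ref{eq:angle}) along $\varphi_t(z)$ with $\Theta(z,0)=0$. It is continuous in $(z,t)$ and positive for $t>0$.

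\begin{definition}
A point $z$ has \emph{bounded turning} if $\sup_{t \geq 0}\Theta(z,t)<\infty$.
\end{definition}

\subsection{Foliations by circles}

We quote two classical results.

\begin{proposition}[\cite{Ep2}] \label{prop:Epstein}
Suppose that a closed manifold is foliated by circles of bounded length. Then every leaf has finite holonomy and has a saturated neighbourhood given by suspending this holonomy. The leaf space is a closed orbifold.
\end{proposition}

The second one is part of the Moving Leaf Proposition of Edwards, Millett and Sullivan.

\begin{proposition}[\cite{EMS}] \label{prop:EMS}
Suppose that a closed oriented manifold has an oriented foliation by circles of unbounded length. Then there is a continuous family $\gamma_u$, $u \in [0,1)$, of leaves with trivial holonomy whose lengths are unbounded.
\end{proposition}

We also need two facts from general topology, for which we refer to \cite[Section 6.1]{En}.
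\begin{itemize}
\item[(T1)] In a locally compact Hausdorff space, every compact connected component is contained in a compact open set.
\item[(T2)] (Sierpi\'nski) If a compact connected Hausdorff space is the union of countably many disjoint closed sets, then at most one of them is non--empty.
\end{itemize}

\section{Periodic Engel structures} \label{sec:main}

\subsection{Statement of the theorem}

\begin{theorem} \label{thm:main}
Let $\SD$ be an Engel structure on a closed connected $4$--manifold. The following are equivalent:
\begin{itemize}
\item[a.] Every characteristic is closed.
\item[b.] The characteristics are closed and their lengths are bounded.
\item[c.] $\SD$ is a Cartan prolongation of a closed contact $3$--orbifold.
\end{itemize}
\end{theorem}

The content is the implication from (a.) to (b.). The next three subsections prepare its proof.

\subsection{Degenerations of closed orbits} \label{ssec:degenerations}

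In this subsection $\varphi_t$ is any flow without fixed points on a closed manifold $V$, all of whose orbits are closed. Write $\ell(z)$ for the least period of $z$, and set
\[ \SP=\{(z,t) \in V \times (0,\infty) \mid \varphi_t(z)=z\}. \]
Periods are bounded away from zero. Hence $\SP$ is locally compact, its subsets $\{t \leq T\}$ are compact, and the sets $\{\ell \leq T\}$ are closed in $V$. The flow acts on $\SP$ through the first factor.

\begin{definition}
A \emph{degeneration} is a closed, connected, invariant, non--compact subset $C \subset \SP$. It \emph{lies over} $O \subset V$ if $C \subset O \times (0,\infty)$. Its \emph{limit set} is
\[ \Lambda(C)=\{\lim z_n \mid (z_n,t_n) \in C,\ t_n \to \infty\}. \]
A compact invariant set $Q \subset V$ is \emph{wild} if, for every neighbourhood $O$ of $Q$, some degeneration lies over $O$.
\end{definition}

Limit sets are compact, invariant and non--empty.

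\begin{lemma} \label{lem:limit}
The limit set of a degeneration is wild.
\end{lemma}
\begin{proof}
Let $O$ be a neighbourhood of $\Lambda(C)$. For $T$ large, $C_T=C \cap \{t \geq T\}$ lies over $O$ and $C \cap \{t \leq T\}$ is non--empty. The components of $C_T$ are closed and invariant, so it is enough to find a non--compact one.

Suppose that they are all compact. By (T1), the compact set $C \cap \{t=T\}$ is contained in a compact, relatively open subset $A$ of $C_T$. Then $(C \cap \{t \leq T\}) \cup A$ is compact, non--empty and open in $C$. This is impossible, because $C$ is connected and non--compact.
\end{proof}

\begin{lemma} \label{lem:minimal}
Every wild set contains a wild set that is minimal under inclusion. Minimal wild sets are connected.
\end{lemma}
\begin{proof}
Any neighbourhood of the intersection of a chain of compact sets is a neighbourhood of some member of the chain. So the intersection of a chain of wild sets is wild, and Zorn's lemma applies.

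Suppose that a minimal wild set is the disjoint union of two non--empty closed sets. Both are invariant and neither is wild. They have disjoint open neighbourhoods over which no degeneration lies. Degenerations are connected, so none lies over the union, a contradiction.
\end{proof}

The next lemma is an elementary case of the homological criterion of \cite{EMS}. If $\ell$ is continuous on a compact invariant set $Q$, then $(s,z) \mapsto \varphi_{s\ell(z)}(z)$ is a free action of $\R/\Z$ on $Q$. It makes $Q$ a principal circle bundle over its orbit space $\overline Q$.

\begin{lemma} \label{lem:degree}
Suppose that $\ell$ is continuous on $Q$ and that the \v{C}ech cohomology group $H^2(\overline Q,\Z)$ vanishes. Then $Q$ is not wild.
\end{lemma}
\begin{proof}
The bundle is trivial, so there is a continuous map $\theta: Q \to \R/\Z$ with $\theta(\varphi_t z)=\theta(z)+t/\ell(z)$. Extend it continuously to a neighbourhood of $Q$. For an orbit segment $\varphi_{[0,t]}(z)$ in this neighbourhood, let $\Delta(z,t) \in \R$ be the increment of $\theta$ along it.

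By compactness there are constants $c,c'>0$ and a smaller neighbourhood $O$ of $Q$ such that $\Delta(z,1) \geq c$ and $|\Delta(z,t)| \leq c'$ for all $z \in O$ and $t \in [0,1]$. Let $C$ be a degeneration over $O$. On $C$ the function $\Delta$ is continuous and integer valued, hence constant. It also satisfies $\Delta(z,t) \geq c\lfloor t \rfloor-c'$. So $t$ is bounded on $C$, a contradiction.
\end{proof}

\subsection{Characteristics with bounded turning}

We now bring in the Engel condition. The first lemma is stated with a parameter, which will be used in Section \ref{sec:homotopy}.

\begin{lemma} \label{lem:turning}
Let $K$ be a point or a circle, and let $\SD_s$, $s \in K$, be a family of framed periodic Engel structures on $M$. Regard their characteristic flows as a single flow on $M \times K$. If its periods are unbounded, then there is a wild set all of whose points have bounded turning.
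\end{lemma}
\begin{proof}
Take the family $\gamma_u$ given by Proposition \ref{prop:EMS}. The function $\ell$ is continuous near an orbit with trivial holonomy. Hence the closure $C$ of
\[ \{(z,\ell(z)) \mid z \in \gamma_u,\ u \in [0,1)\} \subset \SP \]
is a degeneration. Along $\gamma_u$ the return map on $\SE/\SW$ is the identity, so $\Theta$ takes values in $2\pi\Z$ on $C$. It is therefore a constant $2\pi k$ there.

By Subsection \ref{ssec:angle}, we have $\Theta(z,t') \leq 2\pi k$ whenever $(z,t) \in C$ and $0 \leq t' \leq t$. Passing to the limit, $\Theta(z,t') \leq 2\pi k$ for all $z \in \Lambda(C)$ and all $t' \geq 0$. The set $\Lambda(C)$ is wild by Lemma \ref{lem:limit}.
\end{proof}

\begin{lemma} \label{lem:unipotent}
Let $\SD$ be framed and periodic, and let $z$ have bounded turning. Take a small $3$--disc $T$ through $z$, tangent there to $\langle X,Y,Z \rangle$, and let $h$ be the germ at $z$ of the first return map to $T$. Then:
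\begin{itemize}
\item[a.] $d_zh$ is unipotent and $d_zh(X) \neq X$.
\item[b.] For each $m \geq 1$, the fixed points of $h^m$ close enough to $z$ are fixed by $h$.
\item[c.] Near $z$, the fixed points of $h$ lie on a smooth surface $\Sigma \subset T$ that is transverse to $X$ at $z$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $d_zh$ has an eigenvalue of modulus different from $1$. The stable manifold theorem, applied to $h$ or to $h^{-1}$, gives another orbit that is asymptotic to the orbit of $z$. Such an orbit is not closed. So all eigenvalues have modulus $1$.

Let $A$ be the restriction of $d_zh$ to $\langle X,Y \rangle \cong \SE/\SW$. Let $R: \R \to \R$ be the map obtained by solving Equation (\ref{eq:angle}) for time $\ell(z)$. It is increasing, it commutes with translation by $\pi$, and it lifts the action of $A$ on rays. Since $R(0)>0$, the sequence $R^n(0)=\Theta(z,n\ell(z))$ is increasing. It is bounded by hypothesis, so it converges to a fixed point of $R$. Hence $A$ has a positive eigenvalue, which must be $1$. The flow preserves the orientations of $\SE/\SW$ and of $TM/\SE$, so the two remaining eigenvalues of $d_zh$ are also $1$.

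If $A$ fixed $X$, then $R(0)$ would be a positive multiple of $2\pi$ and $R^n(0)$ would be unbounded. This proves (a.).

For (b.) we use an observation of Shub and Sullivan \cite{SS}. In coordinates on $T$, as $w \to z$,
\[ h^m(w)-w=\sum_{i=0}^{m-1}\big(h^i(h(w))-h^i(w)\big)=\Big(\sum_{i=0}^{m-1}(d_zh)^i+o(1)\Big)(h(w)-w). \]
The matrix on the right is invertible because $d_zh$ is unipotent.

For (c.), choose a coordinate of $h(w)-w$ whose derivative at $z$ in the direction of $X$ is non--zero, and let $\Sigma$ be its zero set.
\end{proof}

\subsection{Two lemmas in dimension two}

\subsubsection{Locally planar continua}

\begin{lemma} \label{lem:planar}
Let $S$ be a compact connected metric space. Suppose that each point has an open neighbourhood homeomorphic to a closed subset of $\R^2$. Then either $S$ is a closed surface or $H^2(S,\Z)=0$.
\end{lemma}
\begin{proof}
We use \v{C}ech cohomology with integer coefficients. Let $U \subset S$ be the open set of points that have a neighbourhood homeomorphic to $\R^2$. Suppose that $B=S \setminus U$ is non--empty. In each chart $B$ has empty interior in $\R^2$, so $\dim B \leq 1$ and $H^2(B)=0$; see \cite{HW}. Hence $H^2_c(U) \to H^2(S)$ is surjective.

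The group $H^2_c(U)$ is the direct sum of the groups $H^2_c(U_i)$ of the components of $U$. Each of these is generated by the class of any open disc in $U_i$. As $S$ is connected, the closure of $U_i$ contains a point of $B$. A chart around this point is homeomorphic to a \emph{proper} closed subset $A \subset \R^2$, and it contains a disc of $U_i$. The map $H^2_c(\R^2 \setminus A) \to H^2_c(\R^2)$ is surjective, so $H^2_c(A)=0$. The class of the disc thus vanishes in the chart, and therefore in $H^2(S)$.
\end{proof}

\subsubsection{Transversals in the torus}

We use the classical description of an oriented foliation of the $2$--torus \cite[Chapter I]{HH}. If there is no closed leaf, the foliation is transverse to a fibration over the circle. Otherwise the closed leaves are parallel essential circles, and all other leaves spiral onto them. Any annulus bounded by two oppositely oriented closed leaves contains a \textsl{Reeb annulus}, that is, such an annulus with no closed leaf in its interior. The interior of a Reeb annulus contains a transverse circle separating its two boundary components.

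\begin{lemma} \label{lem:torus}
Let $E$ be a unit vector field on a riemannian $2$--torus $S$, and fix a norm on $H_1(S,\R)$. There are constants $\delta,\kappa>0$ with the following property. Every immersed loop $c$ that is everywhere transverse to $E$, and makes with $E$ an angle smaller than $\delta$, satisfies
\[ \operatorname{length}(c) \leq \kappa\,\|[c]\|. \]
\end{lemma}
\begin{proof}
Suppose not. Then there are transverse loops $c_n$ whose angles with $E$ tend uniformly to zero and such that $\|[c_n]\|/\operatorname{length}(c_n) \to 0$. After passing to a subsequence, their normalised arclength measures converge to a probability measure $\mu$. For every closed $1$--form $\zeta$,
\begin{equation} \label{eq:cycle}
\int_S \zeta(E)\,d\mu=\lim \frac{1}{\operatorname{length}(c_n)}\int_{c_n}\zeta=0.
\end{equation}
Taking $\zeta$ exact shows that $\mu$ is invariant under the flow of $E$. Equation (\ref{eq:cycle}) also shows that $E$ is not transverse to a fibration over the circle. So there are closed leaves, and by Poincar\'e recurrence $\mu$ is concentrated on them. By Equation (\ref{eq:cycle}) once more, the support of $\mu$ contains two oppositely oriented closed leaves $L_+$ and $L_-$.

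These leaves cut $S$ into two annuli. In each of them choose a Reeb annulus $A_i$, $i=1,2$, and a separating transverse circle $\sigma_i$ in the interior of $A_i$. The union $\sigma_1 \cup \sigma_2$ separates $L_+$ from $L_-$. For $n$ large, $c_n$ passes close to both leaves, so it meets some $\sigma_i$.

The coorientation of the foliation points either into $A_i$ along both boundary components or out of $A_i$ along both. Being a closed transversal, $c_n$ is therefore contained in $A_i$. But for $n$ large, $c_n$ can cross $\sigma_i$ only in the direction of $E$. This is impossible, since $c_n$ is closed and $\sigma_i$ separates $A_i$.
\end{proof}

\subsection{Proof of the theorem}

Clearly (c.) implies (a.). Steps I to IV prove that (a.) implies (b.). We may assume that $\SD$ is framed. Suppose, for a contradiction, that $\SD$ is periodic and that $\ell$ is unbounded. By Lemmas \ref{lem:turning} and \ref{lem:minimal} there is a minimal wild set $Q \subset M$ all of whose points have bounded turning. It is connected.

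\subsubsection{Step I. The period is continuous on $Q$}

Consider the graph
\[ G=\{(z,\ell(z)) \mid z \in Q\} \subset \SP. \]
We first check that it is closed. Let $(z_n,\ell(z_n)) \in G$ converge to $(z,t)$. Then $z \in Q$ and $t=m\ell(z)$ for some $m \geq 1$. Sliding $z_n$ along its orbit, we may assume that it lies in the disc $T$ of Lemma \ref{lem:unipotent}. For $n$ large it is fixed by $h^m$, and hence by $h$. Its least period is then at most the return time, which tends to $\ell(z)$. So $m=1$.

We claim that $G$ is compact. Suppose that it has a non--compact component $C$. Then $C$ is a degeneration, and $\Lambda(C) \subset Q$ is wild by Lemma \ref{lem:limit}. By Baire's theorem, one of the closed sets $Q \cap \{\ell \leq n\}$ has non--empty interior in $Q$. This interior is disjoint from $\Lambda(C)$, which contradicts the minimality of $Q$.

Thus all the components of $G$ are compact. By (T1), $G$ is covered by countably many compact open sets. Removing from each one those that precede it, we may take them to be disjoint. Their projections are disjoint compact sets covering $Q$. By (T2) only one of them is non--empty, so $G$ is compact. A function with compact graph is continuous.

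\subsubsection{Step II. The set $Q$ is a hypersurface}

By Step I, $Q$ is a circle bundle over its orbit space $S=\overline Q$. Take $z \in Q$, with $T$, $h$ and $\Sigma$ as in Lemma \ref{lem:unipotent}. Since $\ell|_Q$ is continuous, the points of $Q \cap T$ near $z$ are fixed by $h$. They form a closed subset of the surface $\Sigma$, and this subset maps homeomorphically onto an open subset of $S$.

Lemma \ref{lem:planar} therefore applies to $S$. As $Q$ is wild, Lemma \ref{lem:degree} gives $H^2(S,\Z) \neq 0$. So $S$ is a closed surface. By invariance of domain, $Q \cap T$ coincides with $\Sigma$ near $z$.

We conclude that $Q$ is a smooth closed hypersurface, tangent to $W$ and transverse to $X$. The function $\ell|_Q$ is locally a return time, so it is smooth, and $Q \to S$ is a smooth circle bundle.

\subsubsection{Step III. The characteristics close to $Q$}

Let $\psi_x$ be the flow of $X$. The map $(z,x) \mapsto \psi_x(z)$ identifies $Q \times [-\varepsilon,\varepsilon]$ with a closed neighbourhood $O$ of $Q$. Let $\pi: O \to S$ be the projection to $Q$ followed by the bundle map.

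At points of $Q$ we have $\ker d\pi=\langle W,X \rangle$, so $d\pi(Y)$ and $d\pi(Z)$ form a basis of $TS$. The line spanned by $d\pi(Y)$ is $d\pi(\SE \cap TQ)$. The flow of $W$ preserves $\SE \cap TQ$, so this line depends only on the point of $S$. We obtain a line field $\SF$ on $S$. The fibres of $Q \to S$ are connected, so $d\pi(Y)$ orients $\SF$ and $d\pi(Z)$ coorients it. In particular $S$ is a torus. Fix a metric on $S$ and let $E$ be the positive unit vector field tangent to $\SF$.

The map $\pi$ is constant along the orbits of $X$, and
\[ \psi_x^*W=W+x[X,W]+\frac{x^2}{2}[X,[X,W]]+O(x^3). \]
Hence, uniformly in $z \in Q$,
\begin{equation} \label{eq:drift}
d\pi\big(W(\psi_x z)\big)=-x\,d\pi(Y(z))-\frac{x^2}{2}\,d\pi(Z(z))+O(x^3).
\end{equation}
The first term is tangent to $\SF$ and the second one is transverse to it. Take $\varepsilon$ small, and consider a characteristic contained in $O \setminus Q$. The sign of $x$ is constant along it. By Equation (\ref{eq:drift}), its projection to $S$:
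\begin{itemize}
\item[i.] has speed at least $c|x|$, for a uniform constant $c>0$;
\item[ii.] makes an angle $O(|x|)$ with $E$ if $x<0$, and with $-E$ if $x>0$;
\item[iii.] is everywhere transverse to $\SF$.
\end{itemize}
Shrink $\varepsilon$ further, so that Lemma \ref{lem:torus}, for $E$ or for $-E$, applies to all these projections.

\subsubsection{Step IV. The contradiction}

Since $Q$ is wild, some degeneration $C$ lies over $O$. Each $(z,t) \in C$ defines a loop $c_{z,t}=\pi(\varphi_{[0,t]}(z))$ in $S$. As $C$ is connected, all these loops have the same class $a \in H_1(S,\Z)$.

Suppose that $a=0$. By Lemma \ref{lem:torus}, characteristics in $O \setminus Q$ project to homologically non--trivial loops, so $C$ lies over $Q$. Then $t/\ell(z)$ is continuous and integer valued on $C$. It is thus constant, and $C$ is compact. This is absurd.

Hence $a \neq 0$, and $C$ lies over $O \setminus Q$. By Lemma \ref{lem:torus} the loops $c_{z,t}$ have uniformly bounded length. By (i.) there is a constant $L$ such that
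\[ \int_0^t |x(\varphi_\tau z)|\,d\tau \leq L \qquad \text{for all } (z,t) \in C. \]
For $z \in \Lambda(C)$ it follows that $\int_0^\infty |x(\varphi_\tau z)|\,d\tau \leq L$. The orbit of $z$ is closed, so $x$ vanishes on it. We have shown that $\Lambda(C) \subset Q$. Lemma \ref{lem:limit} and the minimality of $Q$ give $\Lambda(C)=Q$.

Fix one of the loops $c_{z,t}$, call it $c_*$, and pick $z_\infty \in Q$ with $\pi(z_\infty) \in c_*$. There is a sequence $(z_n,t_n) \in C$ with $z_n \to z_\infty$ and $t_n \to \infty$. Since $C$ is invariant and $\Lambda(C)=Q$, the maximum of $|x|$ on the orbit of $z_n$ tends to zero.

Parametrise the loops $c_{z_n,t_n}$ by arclength. Their lengths are bounded above, and they are bounded away from zero because $a \neq 0$. By (ii.), a subsequence converges uniformly to a closed trajectory $c_\infty$ of $E$ or of $-E$, possibly multiply covered. This trajectory passes through $\pi(z_\infty)$ and has class $a$.

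The loops $c_*$ and $c_\infty$ intersect. By (iii.) all their intersections have the same sign. So $a \cdot a \neq 0$, which is impossible on an oriented surface. This proves (b.).

\subsubsection{Step V. Recovering the prolongation}

Assume (b.), now without any framing. By Proposition \ref{prop:Epstein}, the leaf space $N$ of $\SW$ is a closed orbifold. Write $p: M \to N$ for the projection. The distribution $\SE$ is invariant along $\SW$, so it descends to a plane field $\xi$ on $N$, which is contact because $[\SE,\SE]=TM$.

Consider the development map of \cite{Mo},
\[ M \to \NP\xi, \qquad z \mapsto \big(p(z),dp(\SD_z)\big). \]
It covers the identity of $N$. It is an immersion along each characteristic because, in a local framing, $[W,X] \notin \SD$. So it is a local diffeomorphism in orbifold charts, and by compactness a finite orbifold covering. By construction it pulls back the tautological plane field to $\SD$. This is (c.). \hfill $\Box$

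\subsection{An example}

The theorem becomes false if we only ask for an open and dense set of characteristics to be closed.

\begin{example}
The group $\operatorname{Sp}(4,\R)$ acts by contactomorphisms on $(\R\NP^3,\xi)$. So it acts by Engel automorphisms on $\NP\xi$, which is its manifold of complete isotropic flags. A regular diagonal one--parameter subgroup defines a Morse--Smale gradient flow on $\NP\xi$, whose stable and unstable manifolds are the Bruhat cells.

Let $A$ be the union of the unstable manifolds of dimension at most $1$, and let $B$ be the union of the stable manifolds of dimension at most $2$. They form an attractor--repeller pair. The time one map therefore generates a free, proper and cocompact $\Z$--action on $\NP\xi \setminus (A \cup B)$. The quotient $M$ is a closed Engel manifold.

The image of $A \cup B$ in $\R\NP^3$ is compact and has measure zero. The fibres over its complement give closed characteristics filling an open dense subset of $M$. On the other hand, $A$ is the union of two Schubert curves. One is a fibre, and the other projects bijectively onto a legendrian line. Take a point of this line that is not fixed by the flow. Its fibre meets $A$ once, so what remains of it after removing $A \cup B$ is a non--empty union of open arcs. These inject into $M$ as non--closed characteristics.
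\end{example}

\begin{remark}
The plane field $\SD$, and not only $\SE$, was used in Lemmas \ref{lem:turning} and \ref{lem:unipotent} and in Equation (\ref{eq:drift}). We do not know whether (a.) implies (b.) for all even--contact structures on closed $4$--manifolds.
\end{remark}

\section{The classification up to periodic homotopy} \label{sec:homotopy}

So far we have dealt with one structure at a time. We now consider \textsl{periodic homotopies}, that is, paths of periodic Engel structures. No uniform bound on the lengths of the characteristics is assumed, and the characteristic foliation is allowed to move.

\subsection{Statement of the theorem}

\begin{theorem} \label{thm:gray}
Let $\SD_s$, $s \in [0,1]$, be a periodic homotopy on a closed $4$--manifold $M$. Then there is an isotopy $\Phi_s$ of $M$, starting at the identity, with $\Phi_s^*\SD_s=\SD_0$.
\end{theorem}

\subsection{Proof of the theorem}

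\subsubsection{Step I. A uniform bound}

For this step only, pass to a finite cover on which the family is framed. Run the homotopy forwards and then backwards, to get a smooth family parametrised by the circle.

Suppose that the lengths of the characteristics are not bounded uniformly in $s$. By Lemma \ref{lem:turning}, some $\SD_s$ has a point with bounded turning. By Lemma \ref{lem:unipotent}, the linear holonomy of its characteristic is unipotent and non--trivial, so it has infinite order. But this holonomy is finite, by Theorem \ref{thm:main} and Proposition \ref{prop:Epstein}. So the lengths are uniformly bounded.

\subsubsection{Step II. Fixing the characteristics}

The line fields $\SW_s$ define a foliation of $M \times [0,1]$ by circles. By Step I and Proposition \ref{prop:Epstein}, applied to the doubled family, each leaf has a saturated neighbourhood that is the suspension of a finite group acting on a transversal. This action preserves the function $s$.

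Average over the group a vector field on the transversal satisfying $ds=1$, and lift it to the neighbourhood. The flow of the lift maps leaves to leaves. Patch these lifts using a partition of unity whose functions are constant on leaves. The resulting vector field still preserves the foliation and satisfies $ds=1$. Its flow gives an isotopy of $M$ taking $\SW_0$ to $\SW_s$. We may thus assume that $\SW_s=\SW$ is constant.

\subsubsection{Step III. Moser's argument}

Stability with fixed characteristics is known \cite{Go,MZ}; we recall the proof. Let $\alpha_s$ be local defining forms for $\SE_s$. The form $\dot\alpha_s$ vanishes on $\SW$, and $d\alpha_s$ is non--degenerate on $\SE_s/\SW$. So the equation
\[ (\iota_{V_s}d\alpha_s+\dot\alpha_s)|_{\SE_s}=0 \]
determines a section $V_s$ of $\SE_s/\SW$, independent of the choice of $\alpha_s$. Lift it to $\SE_s$. Its flow takes $\SE_0$ to $\SE_s$, and hence preserves $\SW$. We may now assume that $\SE_s$ is constant as well.

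Write locally $\SD_s=\langle W,X_s \rangle$. Then $\dot X_s \equiv c_s[W,X_s]$ modulo $\SD_s$, for some function $c_s$. The vector field $-c_sW$ does not depend on the local choices, and its flow takes $\SD_0$ to $\SD_s$. \hfill $\Box$

\subsection{Consequences}

\subsubsection{Cartan prolongations}

An isomorphism of Engel structures induces a contactomorphism of the leaf spaces and commutes with the development maps. Theorem \ref{thm:gray} therefore gives:

\begin{corollary} \label{cor:invariants}
The contact orbifold $(M/\SW,\SE/\SW)$ and the degree of the development map are invariants of periodic homotopy.
\end{corollary}

Neither is an invariant of Engel homotopy. Let $\xi_0$ and $\xi_1$ be oriented contact structures on a closed $3$--manifold $N$, the first tight and the second overtwisted, that are homotopic as plane fields. Their oriented Cartan prolongations are Engel homotopic by \cite[Theorem 2]{dP}. Similarly, if $\{A,B\}$ frames a contact structure on $N$, the Engel structures
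\[ \langle \partial_t,\ \cos(kt)A+\sin(kt)B \rangle, \qquad k=6,8,10,\dots \]
on $N \times \NS^1$ are formally homotopic, because $\pi_1(\operatorname{SO}(4))=\Z_2$. They are then Engel homotopic by \cite[Theorem 3]{dP}. Corollary \ref{cor:invariants} shows that, in both situations, every Engel homotopy between two of the structures passes through one with a non--closed characteristic.

Existence is also constrained beyond the formal data.

\begin{corollary}
A closed oriented $4$--manifold with a periodic Engel structure has zero simplicial volume.
\end{corollary}
\begin{proof}
Pass to a framed finite cover. The holonomy groups are finite, and the product of $\ell$ with the order of the holonomy is locally the return time of an iterate of the return map. It is thus a smooth invariant function. Multiplying $W$ by it, we obtain the generator of a non--trivial circle action. Such an action forces the simplicial volume to vanish \cite{Ya}.
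\end{proof}

For instance, let $\Sigma$ be the surface of genus $2$. The connected sum of $\Sigma \times \Sigma$ with two copies of $\NS^1 \times \NS^3$ is parallelisable and has positive simplicial volume. It carries Engel structures, and none of them is periodic.

\subsubsection{Lorentz prolongations}

We say that a null geodesic is \textsl{closed} if it returns to its initial point with its initial direction. Theorem \ref{thm:main}, applied to Example \ref{ex:Lorentz}, reads:

\begin{corollary}
Let $(N,g)$ be a closed lorentzian $3$--manifold all of whose null geodesics are closed. Then their lengths are bounded, and they form a closed contact orbifold. The Lorentz prolongation of $(N,g)$ is a Cartan prolongation of this orbifold.
\end{corollary}

Guillemin's Zollfrei manifolds \cite{Gu} are defined by requiring that the null geodesics be the fibres of a fibration. Regularity of the space of null geodesics is also a hypothesis in \cite{MR}, where this space is studied through Engel geometry. The corollary shows that in dimension $3$, up to orbifold points, such regularity follows from closedness alone. For geodesic foliations by circles of general pseudo--riemannian manifolds, the analogue of Wadsley's theorem is false \cite{MS}.

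\begin{thebibliography}{CPPP}

\bibitem[CPPP]{CPPP} R. Casals, J.L. P\'erez, \'A. del Pino, F. Presas. \emph{Existence $h$--principle for Engel structures}. Invent. Math. 210 (2017), 417--451.

\bibitem[CPP]{CPP} R. Casals, \'A. del Pino, F. Presas. \emph{Loose Engel structures}. Compos. Math. 156 (2020), 412--434.

\bibitem[dP]{dP} \'A. del Pino. \emph{On the classification of prolongations up to Engel homotopy}. arXiv:1708.00295.

\bibitem[PV]{PV} \'A. del Pino, T. Vogel. \emph{The Engel--Lutz twist and overtwisted Engel structures}. Geom. Topol. 24 (2020), 2471--2546.

\bibitem[EMS]{EMS} R. Edwards, K. Millett, D. Sullivan. \emph{Foliations with all leaves compact}. Topology 16 (1977), 13--32.

\bibitem[En]{En} R. Engelking. \emph{General topology}. Heldermann, Berlin, 1989.

\bibitem[Ep1]{Ep1} D.B.A. Epstein. \emph{Periodic flows on three--manifolds}. Ann. of Math. 95 (1972), 66--82.

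\bibitem[Ep2]{Ep2} D.B.A. Epstein. \emph{Foliations with all leaves compact}. Ann. Inst. Fourier 26 (1976), 265--282.

\bibitem[EV]{EV} D.B.A. Epstein, E. Vogt. \emph{A counterexample to the periodic orbit conjecture in codimension $3$}. Ann. of Math. 108 (1978), 539--552.

\bibitem[Go]{Go} A. Golubev. \emph{On the global stability of maximally nonholonomic two--plane fields in four dimensions}. Internat. Math. Res. Notices (1997), 523--529.

\bibitem[Gu]{Gu} V. Guillemin. \emph{Cosmology in $(2+1)$--dimensions, cyclic models, and deformations of $M_{2,1}$}. Ann. of Math. Studies 121, Princeton, 1989.

\bibitem[HH]{HH} G. Hector, U. Hirsch. \emph{Introduction to the geometry of foliations, Part A}. Vieweg, 1981.

\bibitem[HW]{HW} W. Hurewicz, H. Wallman. \emph{Dimension theory}. Princeton, 1941.

\bibitem[KS]{KS} M. Klukas, B. Sahamie. \emph{On prolongations of contact manifolds}. Proc. Amer. Math. Soc. 141 (2013), 3257--3263.

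\bibitem[MR]{MR} A. Mar\'in--Salvador, R. Rubio. \emph{On the space of null geodesics of a spacetime: the compact case, Engel geometry and retrievability}. Math. Z. 306 (2024).

\bibitem[Mi]{Mi} Y. Mitsumatsu. \emph{Geometry and dynamics of Engel structures}. arXiv:1804.09471.

\bibitem[Mo]{Mo} R. Montgomery. \emph{Engel deformations and contact structures}. Amer. Math. Soc. Transl. Ser. 2, 196 (1999), 103--117.

\bibitem[MZ]{MZ} R. Montgomery, M. Zhitomirskii. \emph{Geometric approach to Goursat flags}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 459--493.

\bibitem[MS]{MS} P. Mounoud, S. Suhr. \emph{Pseudo--Riemannian geodesic foliations by circles}. Math. Z. 274 (2013), 225--238.

\bibitem[SS]{SS} M. Shub, D. Sullivan. \emph{A remark on the Lefschetz fixed point formula for differentiable maps}. Topology 13 (1974), 189--191.

\bibitem[Su]{Su} D. Sullivan. \emph{A counterexample to the periodic orbit conjecture}. Publ. Math. IH\'ES 46 (1976), 5--14.

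\bibitem[Vo]{Vo} T. Vogel. \emph{Existence of Engel structures}. Ann. of Math. 169 (2009), 79--137.

\bibitem[Wa]{Wa} A.W. Wadsley. \emph{Geodesic foliations by circles}. J. Differential Geom. 10 (1975), 541--549.

\bibitem[Ya]{Ya} K. Yano. \emph{Gromov invariant and $S^1$--actions}. J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 493--501.

\end{thebibliography}

\end{document}
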